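\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp conditions for stable-like homogenization]
{Homogenization of symmetric stable-like processes under sharp moment and mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study almost sure resolvent convergence for symmetric $\alpha$-stable-like Dirichlet forms on $\R^d$ with stationary ergodic coefficients of the two types treated by Chen, Chen, Kumagai and Wang. For both types we determine the limit without any lower bound or negative moment. For coefficients of summation form, a first moment and a Dini condition on the covariances suffice, and the Dini condition is optimal. For coefficients of product form with factors in $L^p$ and $L^q$, all irreducible media homogenize if and only if $(d-1)(1/p+1/q-1)\le 2-\alpha$, where equality is allowed exactly when $p,q>1$.

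\medskip
\noindent\textbf{Keywords:} stochastic homogenization; non-local Dirichlet form; degenerate coefficient; sharp moment condition

\noindent\textbf{MSC 2020:} 35B27; 60G52; 60J46; 60K37.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Background}
Consider a particle that jumps from $x$ to $y$ at rate $\kappa(x,y)|x-y|^{-d-\alpha}$, where $0<\alpha<2$ and $\kappa$ is a symmetric stationary random coefficient. On large scales one expects it to behave like an $\alpha$-stable L\'evy process. This paper asks how small, how large and how strongly correlated $\kappa$ may be.

Kassmann, Piatnitski and Zhizhina \cite{KPZ} proved homogenization for certain random coefficients bounded between positive constants. See \cite{JHMZ} for more general kernels and \cite{KNW} for sharp rates in periodic media, also under uniform ellipticity. On $\mathbb Z^d$, degenerate weights were treated by Flegel and Heida \cite{FH} and by Chen, Kumagai and Wang \cite{CKW}, under negative moment conditions and two-parameter ergodicity or independence.

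The closest earlier work is that of Chen, Chen, Kumagai and Wang \cite{CCKW}; variants appear in their survey \cite{CCKW2}. They allow degenerate and unbounded coefficients in a one-parameter ergodic medium. For the summation form, \cite[Theorem 1.3]{CCKW} assumes polynomial decay of covariances, a lower bound with integrable inverse, and an upper bound with a moment of order greater than one. For the product form with factors $\nu_1,\nu_2$, \cite[Theorem 1.6]{CCKW} assumes $\Ee[(\nu_1\nu_2)^{-1/2}+(\nu_1+\nu_2)^2]<\infty$. Both theorems need a moment of order greater than one for the symmetrizing density. The negative moment condition is expected to be optimal in \cite[Section 1.4]{CCKW}.

We show that no negative moment is needed. We also find the exact decay condition on covariances for the summation form and the exact range of positive moments for the product form.

\subsection{Setting}
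Let $d\ge1$ and $\alpha\in(0,2)$. Let $\{\tau_x\}_{x\in\R^d}$ be a jointly measurable, measure preserving, ergodic group action on $(\Omega,\mathscr F,\Pp)$. A \emph{medium} consists of a random variable $\mu>0$ with $\Ee\mu=1$ and a measurable $\kappa:\R^d\times\R^d\times\Omega\to[0,\infty)$ satisfying the standing assumptions of \cite{CCKW}:
\begin{gather}
\kappa(x,y;\w)=\kappa(y,x;\w),\qquad \kappa(x+z,y+z;\w)=\kappa(x,y;\tau_z\w),\notag\\
x\mapsto\int(1\wedge|z|^2)\,\kappa(x,x+z;\w)|z|^{-d-\alpha}\,dz\ \text{ is locally integrable.}\label{dom}
\end{gather}
After removing an invariant null set, these hold for all $\w$, and $x\mapsto\mu(\tau_x\w)$ is locally integrable. In \cite{CCKW} the jumps are restricted to a cone. We absorb its indicator into $\kappa$.

We usually suppress $\w$. Put $\kappa_\e(x,y)=\kappa(x/\e,y/\e)$, and $F_\e(x)=F(\tau_{x/\e}\w)$ for a random variable $F$. For a kernel $k\ge0$ put
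\[
\EE[k](u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))\frac{k(x,y)}{|x-y|^{d+\alpha}}\,dx\,dy,\qquad \EE[k](u)=\EE[k](u,u).
\]
Let $\EE^\e=\EE[\kappa_\e]$, and let $\FF^\e$ be the closure of $C_c^1(\R^d)$ in the norm $(\EE^\e(u)+\int u^2\mu_\e)^{1/2}$. By mollification and \eqref{dom}, $\FF^\e$ contains all compactly supported Lipschitz functions. The pair $(\EE^\e,\FF^\e)$ is a regular Dirichlet form on $L^2(\mu_\e\,dx)$, and $U^\e_\lambda$ denotes its resolvent. We drop the superscript when $\e=1$. If $X$ is the process associated with $\EE$, then $\e X_{t/\e^\alpha}$ is associated with $\EE^\e$ \cite[Lemma 1.1]{CCKW}.

A \emph{limit kernel} is a bounded even function $K\ge0$ on $\R^d$, not a.e.\ zero, with $K(t\,\cdot)=K$ a.e.\ for every $t>0$. Its symbol $\int(1-\cos(\xi\cdot z))K(z)|z|^{-d-\alpha}dz$ is continuous, $\alpha$-homogeneous and positive for $\xi\ne0$. Hence the $L^2$ functions of finite energy for $\EE^K:=\EE[K(x-y)]$ form the space $H^{\alpha/2}(\R^d)$. Let $U^K_\lambda$ be the resolvent of $\EE^K$ on $L^2(dx)$.

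Write $v_\e\Rightarrow0$ if $v_\e\to0$ in $L^1_{loc}(dx)$ and $\int_{\R^d}v_\e^2\mu_\e\,dx\to0$ as $\e\to0$. The medium \emph{homogenizes to $K$} if, almost surely,
\[
U^\e_\lambda f-U^K_\lambda f\Rightarrow0\qquad\text{for all }\lambda>0,\ f\in C_c(\R^d).
\]
This is the conclusion of the two theorems of \cite{CCKW}.

Without a lower bound on $\kappa$ the process may be reducible. We identify sets that differ by a Lebesgue null set. A set $S$ is \emph{invariant} if multiplication by $\I_S$ commutes with all $U_\lambda$. Invariant sets form a $\sigma$-algebra, whose atoms we call \emph{components}. The medium is \emph{irreducible} if $\R^d$ is almost surely a component. The next lemma, proved in the appendix, applies by scaling to $\EE^\e$ and $S_\e:=\e S$ as well.

\begin{lemma}\label{inv}
\begin{itemize}
\item[(i)] If $S$ is invariant, then $\I_S\FF\subset\FF$ and $\kappa=0$ a.e.\ on $S\times S^c$.
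\item[(ii)] Let $v$ be bounded, with $(v(x)-v(y))\kappa(x,y)=0$ a.e.\ and $v\chi\in\FF$ for all $\chi$ in a dense subset of $\FF$. Then every set $\{v>t\}$ is invariant.
\item[(iii)] If $S$ is invariant and $\kappa=0$ a.e.\ on $S\times S$, then $U_\lambda f=f/\lambda$ on $S$, and $S$ contains no component.
\end{itemize}
\end{lemma}

When the following limits exist weakly in $L^1_{loc}$ and are constants, we call them the \emph{densities} of $S$:
\begin{equation}\label{dens}
\I_{S_\e}\wto\theta_S,\qquad \I_{S_\e}\mu_\e\wto m_S.
\end{equation}

\subsection{Main results}
\subsubsection{Coefficients of summation form}
Assumption {\bf(A)} consists of the following two conditions.

\smallskip
\noindent{\bf(A1)} {\it $\kappa(x,y;\w)=\nu(y-x;\tau_x\w)+\nu(x-y;\tau_y\w)$ for a measurable $\nu\ge0$. The functions $z\mapsto\Ee\nu(z/\e)$ converge weakly in $L^1_{loc}$ to some $\bar\nu$ that is not a.e.\ zero. For each integer $n\ge1$ there is a non-increasing function $\rho_n$ with
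\begin{gather}
|{\rm Cov}(\nu(z_1;\cdot)\wedge n,\ \nu(z_2;\tau_x\cdot)\wedge n)|\le\rho_n(|x|)\qquad\text{for all }x,z_1,z_2,\label{cov}\\
\int_1^\infty\rho_n(t)\,\frac{dt}t<\infty.\label{dini}
\end{gather}}
\noindent{\bf(A2)} {\it $\kappa(x,y;\w)\le\Lambda(\tau_x\w)+\Lambda(\tau_y\w)$, where $\Ee\Lambda<\infty$.}

\begin{theorem}\label{TA}
Assume {\bf(A)} and put $K(z)=\bar\nu(z)+\bar\nu(-z)$. Almost surely, $\R^d$ is the union of finitely many components, and each component $S$ has positive densities and satisfies
\[
\I_{S_\e}\big(U^\e_\lambda f-U_\lambda^{(\theta_S/m_S)K}f\big)\Rightarrow0\qquad\text{for all }\lambda>0,\ f\in C_c(\R^d).
\]
The medium homogenizes if and only if, almost surely, $\theta_S=m_S$ for every component. The limit kernel is then $K$. In particular, the medium homogenizes to $K$ if it is irreducible or if $\mu\equiv1$.
\end{theorem}

\subsubsection{Coefficients of product form}
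Call $(p,q)\in[1,\infty]^2$ \emph{admissible} if
\begin{equation}\label{adm}
(d-1)\Big(\frac1p+\frac1q-1\Big)\le2-\alpha,\qquad\text{with strict inequality if }\min\{p,q\}=1.
\end{equation}
Throughout, $\Gamma=-\Gamma$ is a non-empty open cone in $\R^d$.

\smallskip
\noindent{\bf(B)} {\it For an admissible pair $(p,q)$ and non-negative $\nu_1\in L^p(\Pp)$, $\nu_2\in L^q(\Pp)$, neither a.s.\ zero,
\begin{equation}\label{prod}
\kappa(x,y;\w)=\big(\nu_1(\tau_x\w)\nu_2(\tau_y\w)+\nu_2(\tau_x\w)\nu_1(\tau_y\w)\big)\I_\Gamma(y-x).
\end{equation}}

\begin{theorem}\label{TB}
Assume {\bf(B)} and put $K=2\,\Ee[\nu_1]\,\Ee[\nu_2]\,\I_\Gamma$. Almost surely there is exactly one component $S$. It has positive densities, and for all $\lambda>0$ and $f\in C_c(\R^d)$,
\[
\I_{S_\e}\big(U^\e_\lambda f-U_\lambda^{K/m_S}f\big)\Rightarrow0,\qquad U^\e_\lambda f=f/\lambda\ \text{ outside }S_\e.
\]
The medium homogenizes if and only if it is irreducible, and the limit kernel is then $K$. This is the case if $\nu_1+\nu_2>0$ almost surely.
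\end{theorem}

\subsubsection{General coefficients and sharpness}
For coefficients with no special form we use the following bounds.

\smallskip
\noindent{\bf(U)} {\it $\kappa(x,y;\w)\le a(\tau_x\w)b(\tau_y\w)+b(\tau_x\w)a(\tau_y\w)$, where $0\le a\in L^p(\Pp)$, $0\le b\in L^q(\Pp)$ and $(p,q)$ is admissible.}

\noindent{\bf(L)} {\it $\kappa(x,y;\w)\ge\nu_1(\tau_x\w)\nu_2(\tau_y\w)\I_\Gamma(y-x)$, where $\nu_1,\nu_2\ge0$ and neither is a.s.\ zero.}

\begin{theorem}\label{TC}
An irreducible medium satisfying {\bf(U)} and {\bf(L)} homogenizes to a limit kernel $K$ if and only if, almost surely, $\kappa_\e(x,y)\wto K(x-y)$ weakly in $L^1_{loc}(\R^{2d})$.
\end{theorem}

\begin{theorem}\label{TD}
Take $\mu\equiv1$.
\begin{itemize}
\item[(i)] If $(p,q)$ is not admissible, there is a medium of the form \eqref{prod} with $\Gamma=\R^d$, $1\le\nu_1\in L^p(\Pp)$ and $1\le\nu_2\in L^q(\Pp)$ that does not homogenize. In fact, for a deterministic sequence $\e_k\to0$, almost surely $U^{\e_k}_\lambda f\to0$ in $L^2(dx)$ for all $\lambda>0$ and $f\in L^2(dx)$. If $p=q$, one can take $\nu_1=\nu_2$.
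\item[(ii)] Let $\rho:[0,\infty)\to(0,\infty)$ be non-increasing with $\int_1^\infty\rho(t)\,dt/t=\infty$. There is a medium with $2\le\kappa\le4$ that satisfies all of {\bf(A)} except \eqref{dini}, with $\rho_n=\rho$ for every $n$, and does not homogenize.
\end{itemize}
\end{theorem}

\subsection{Comments on the main results}
The lower bounds in \cite{CCKW} imply irreducibility, by Proposition \ref{prodcomp}(i) below. So Theorems \ref{TA} and \ref{TB} contain the two main theorems of that paper. (The constant $\Ee[\nu_1]\Ee[\nu_2]$ stated there corresponds to half the kernel \eqref{prod}.) For $\nu_1,\nu_2\in L^p(\Pp)$, the condition $p=2$ of \cite{CCKW} is replaced by the optimal condition
\[
p\ge1\ \text{ if }d+\alpha<3,\qquad p>1\ \text{ if }d+\alpha=3,\qquad p\ge\frac{2(d-1)}{d+1-\alpha}\ \text{ if }d+\alpha>3.
\]
Our results concern resolvents. We do not treat convergence of the process from a fixed starting point.

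We keep the scheme of \cite{KPZ,CCKW}, which combines compactness with weak convergence of the kernels and separates short, intermediate and long jumps. Two steps need different arguments. First, under {\bf(U)} the short jumps need not have finite mean square. We therefore replace smooth test functions by functions that vary only across suitable hyperplanes. Gaining a dimension by choosing good slices is known for local equations; see Briane and Casado-D\'iaz \cite{BC} and Bella and Sch\"affner \cite{BS}. Second, compactness cannot come from a negative moment. We obtain it on a fixed microscopic scale from irreducibility, and carry it to the macroscopic scale along long jumps.

Condition \eqref{dini} is familiar from strong laws for weakly correlated variables \cite{Ly}. For deterministic uniformly elliptic kernels, a characterization of the type in Theorem \ref{TC} is due to Bellido and Evgrafov \cite{BE}. The medium in Theorem \ref{TD}(i) consists of highly conducting fibres, a classical device for local equations \cite{BB}.

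\subsection{Example}
Both alternatives in Theorem \ref{TA} occur for reducible media.

\begin{example}
Give independent fair signs to the cells of a uniformly shifted unit lattice, and let $\sigma(x)$ be the sign at $x$. Put $\nu(z)=\I\{z_1>1,\ \sigma(z)=\sigma(0)\}$. Given the shift, the agreement events of two different pairs of cells are independent and have probability $1/2$. So the covariance in \eqref{cov} vanishes for $|x|>\sqrt d$, and {\bf(A)} holds with $K=1/2$. Take $\mu=1$ or $\mu=1+\sigma(0)/2$. The form is bounded, and any two cells of the same sign are joined through a distant third cell. Hence the components are $\{\sigma=1\}$ and $\{\sigma=-1\}$. For $\mu=1$ the medium homogenizes. For $\mu=1+\sigma(0)/2$ the two components have the different limit kernels $1/3$ and $1$.
\end{example}

\subsection{Organization of the paper}
Section \ref{S2} proves convergence on an invariant set under an abstract assumption {\bf(H)}. Section \ref{S3} verifies {\bf(H)} and proves Theorems \ref{TA}--\ref{TC}. Section \ref{S4} proves Theorem \ref{TD}. Two auxiliary facts are proved in the appendix.

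\subsection{Notations}
We write $B_r=B(0,r)$, $\fint$ for an average, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(dx)$. The arrow $\wto$ means weak convergence in $L^1_{loc}$. Constants $C$ may depend on $\w$, but not on $\e$. We fix a countable set $\DD\subset C^1_c(\R^d)$ such that each element of $C_c^1(\R^d)$ is a $C^1$-limit of elements of $\DD$ supported in a common ball. Then $\DD$ is dense in $\FF$ for every $\w$. A sequence $u_\e\in\FF^\e$, $\e\to0$, is \emph{energy-bounded} if $\sup_\e(\|u_\e\|_\infty+\EE^\e(u_\e))<\infty$.

\section{Homogenization on an invariant set: general results}\label{S2}
We use the ergodic theorem in the following form \cite[Theorem 7.2]{JKO}.

\begin{proposition}\label{erg}
Let $\R^d$ act measurably on a probability space, preserving the measure, with invariant $\sigma$-algebra $\mathcal I$. If $F\in L^1$, then for almost every $\w$ the functions $x\mapsto F(\tau_{x/\e}\w)$ converge weakly in $L^1_{loc}$ to the constant $\Ee[F\mid\mathcal I](\w)$.
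\end{proposition}

Assume {\bf(U)} throughout this section. It follows from {\bf(B)}, and from {\bf(A2)} with $b=1$ and $(p,q)=(1,\infty)$. By decreasing the exponents we may assume that $p,q<\infty$ and $1/p+1/q\ge1$. Fix $\w$ in the set of full probability on which $\mu_\e\wto1$, $a_\e\wto\Ee a$, $b_\e\wto\Ee b$, and
\begin{gather}
\int_{B_r}(\mu_\e+a_\e^p+b_\e^q)\,dx\le Cr^d\qquad(r\ge1,\ \e\le1),\label{growth}\\
\lim_{n\to\infty}\limsup_{\e\to0}\big(\|(a_\e-n)_+\|_{L^p(B_r)}+\|(b_\e-n)_+\|_{L^q(B_r)}\big)=0\qquad(r\ge1).\label{ui}
\end{gather}
Let $\e$ run through a sequence tending to zero. Since
\begin{equation}\label{split}
a_\e(x)b_\e(y)\le n^2+(a_\e(x)-n)_+b_\e(y)+a_\e(x)(b_\e(y)-n)_+,
\end{equation}
the sequence $\kappa_\e$ is locally uniformly integrable, hence weakly precompact in $L^1_{loc}$. Its limit points are bounded by $2\Ee a\,\Ee b$. Summing \eqref{growth} over dyadic annuli gives
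\begin{equation}\label{tail}
\int_{B_R}\int_{B_L^c}\frac{\kappa_\e(x,y)}{|x-y|^{d+\alpha}}\,dy\,dx\le CR^dL^{-\alpha}\qquad(L\ge2R\ge2).
\end{equation}
Let $S$ be an invariant set and put $\kappa^S_\e=\kappa_\e\I_{S_\e\times S_\e}$.

\smallskip
\noindent{\bf Assumption (H).} {\it
\begin{itemize}
\item[(i)] $\I_{S_\e}\mu_\e\wto m$ for a constant $m>0$.
\item[(ii)] $\kappa^S_\e\wto\bar\kappa$ for some kernel $\bar\kappa$, which is then bounded.
\item[(iii)] Along any subsequence of $\e$, every energy-bounded sequence $u_\e$ has a further subsequence with $\I_{S_\e}(u_\e-u)\to0$ in $L^1_{loc}$ for some bounded $u$.
\end{itemize}}

\subsection{Test functions}
The next lemma is the only place where \eqref{adm} is used.

\begin{lemma}\label{flux}
Let $Q=[-L,L]^d$, $1\le i\le d$ and $\eta_\e\to0$. Then
\[
W^i_\e(t):=\iint_{Q\times Q}\I_{\{x_i<t<y_i,\ |x-y|\le\eta_\e\}}\frac{\kappa_\e(x,y)}{|x-y|^{d+\alpha-1}}\,dx\,dy
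\]
tends to zero in Lebesgue measure on $[-L,L]$.
\end{lemma}

\begin{proof}
Take $i=1$ and write $x=(s,x')$, $y=(s',y')$. For $f,g\ge0$ vanishing outside $Q$, let $W[f,g]$ be the same integral with $f(x)g(y)$ in place of $\kappa_\e$. Since \eqref{adm} is symmetric in $p$ and $q$, it suffices to treat $f=a_\e\I_Q$ and $g=b_\e\I_Q$. Let $M$ be the one-dimensional Hardy--Littlewood maximal operator, and put $\sigma=2-\alpha-(d-1)(1/p+1/q-1)\ge0$.

\emph{Case 1: $\sigma>0$.} Define $r\in[1,\infty]$ by $1/p+1/q+1/r=2$. For $h>0$, the norm of $z'\mapsto(h^2+|z'|^2)^{(1-d-\alpha)/2}$ in $L^r(\R^{d-1})$ equals $Ch^{\sigma-2}$. Put $F(s)=\|f(s,\cdot)\|_p$ and $G(s)=\|g(s,\cdot)\|_q$; for $d=1$ this means $F=f$ and $G=g$. Young's convolution inequality and a dyadic decomposition in $s'-s$ give
\[
W[f,g](t)\le C\iint_{s<t<s',\ s'-s\le\eta_\e}F(s)G(s')(s'-s)^{\sigma-2}\,ds\,ds'\le C\eta_\e^\sigma\,MF(t)\,MG(t).
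\]
By \eqref{growth}, $F$ and $G$ are bounded in $L^1(\R)$. The weak $(1,1)$ inequality for $M$ proves the claim.

\emph{Case 2: $\sigma=0$.} Now $d\ge2$ and $p,q>1$. The number $\beta=d+\alpha-3$ satisfies $1/p+1/q+\beta/(d-1)=2$ and $0<\beta<d-1$. Let $M$ act on the first coordinate. Fix $x',y'$ and put $\ell=|x'-y'|$. Splitting into the regions $s'-s\le\ell$ and $2^{j-1}\ell<s'-s\le2^j\ell$, we get
\[
\iint_{s<t<s'}\frac{f(s,x')g(s',y')}{|x-y|^{d+\alpha-1}}\,ds\,ds'\le C\sum_{j\ge0}(2^j\ell)^{-\beta}\,Mf(t,x')\,Mg(t,y').
\]
For these exponents, the Hardy--Littlewood--Sobolev inequality on $\R^{d-1}$ states that
\[
\iint\phi(x')\psi(y')|x'-y'|^{-\beta}dx'dy'\le C\|\phi\|_p\|\psi\|_q;
\]
see \cite[Theorem 4.3]{LL}. Hence $W[f,g](t)\le C\|Mf(t,\cdot)\|_p\|Mg(t,\cdot)\|_q$. Put $1/\gamma=1/p+1/q$. H\"older's inequality and the boundedness of $M$ on $L^p$ and $L^q$ give, for all $f$ and $g$,
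\[
\int W[f,g]^\gamma\,dt\le C\|f\|_p^\gamma\|g\|_q^\gamma.
\]
Apply this to the last two terms of \eqref{split}. The first term contributes at most $Cn^2\eta_\e^{2-\alpha}$ at each $t$. Let $\e\to0$ and then $n\to\infty$, using \eqref{growth} and \eqref{ui}.
\end{proof}

\begin{lemma}\label{test}
Assume {\bf(H)}{\rm(ii)}. For $g\in C_c^1(\R^d)$ there are Lipschitz functions $g_\e$, supported in a fixed cube, such that $g_\e\to g$ uniformly and
\begin{equation}\label{small}
\lim_{\eta\to0}\limsup_{\e\to0}\EE[\kappa^S_\e\I_{\{|x-y|\le\eta\}}](g_\e)=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $L$ with ${\rm supp}\,g\subset[-L+2,L-2]^d$, and let $Q=[-L,L]^d$. Put
\[
I_\e(\eta)=\iint_{Q\times Q}\I_{\{|x-y|>\eta\}}\kappa_\e^S(x,y)|x-y|^{2-d-\alpha}\,dx\,dy,
\]
and define $I(\eta)$ in the same way with $\bar\kappa$. Then $I_\e(\eta)\to I(\eta)$ for $\eta>0$, and $I(\eta)\uparrow I(0)<\infty$ as $\eta\downarrow0$. So we can choose $\eta_\e\to0$ with $I_\e(\eta_\e)\to I(0)$. For this choice, the sets $N^i_\e=\{t\in[-L,L]:W^i_\e(t)>1\}$ satisfy $|N^i_\e|\to0$ by Lemma \ref{flux}. Define
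\[
\phi^i_\e(t)=\int_0^t\I_{\R\setminus N^i_\e}(s)\,ds,\qquad g_\e(x)=g(\phi^1_\e(x_1),\dots,\phi^d_\e(x_d)).
\]
Then $g_\e$ is $\|\nabla g\|_\infty$-Lipschitz. Since $|\phi^i_\e(t)-t|\le|N_\e^i|$, we have $g_\e\to g$ uniformly, and $g_\e$ is supported in $[-L+1,L-1]^d$ for small $\e$. Thus only pairs in $Q\times Q$ contribute to \eqref{small} when $\eta\le1$.

For $x_i<y_i$ we have $(\phi^i_\e(y_i)-\phi^i_\e(x_i))^2\le|x-y|\int_{x_i}^{y_i}\I_{\R\setminus N^i_\e}$. By Fubini's theorem, the pairs with $|x-y|\le\eta_\e$ contribute at most
\[
\|\nabla g\|_\infty^2\sum_{i=1}^d\int_{-L}^LW^i_\e\,\I_{\{W_\e^i\le1\}}\,dt,
\]
which tends to zero by Lemma \ref{flux}. The pairs with $\eta_\e<|x-y|\le\eta$ contribute at most $\|\nabla g\|^2_\infty(I_\e(\eta_\e)-I_\e(\eta))$, which tends to $\|\nabla g\|^2_\infty(I(0)-I(\eta))$. This proves \eqref{small}.
\end{proof}

\subsection{Convergence of resolvents}

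\begin{theorem}\label{gen}
Assume {\bf(H)}. Let $\lambda>0$, $f\in C_c(\R^d)$ and $u_\e=U^\e_\lambda f$.
\begin{itemize}
\item[(i)] Every subsequence has a further subsequence with $\I_{S_\e}(u_\e-u)\to0$ in $L^1_{loc}$, where $u\in L^2\cap L^\infty$, $\EE[\bar\kappa](u)<\infty$ and
\begin{equation}\label{limeq}
\EE[\bar\kappa](u,g)+\lambda m\langle u,g\rangle=m\langle f,g\rangle\qquad\text{for all }g\in C_c^1(\R^d).
\end{equation}
\item[(ii)] If $\bar\kappa(x,y)=mK(x-y)$ for a limit kernel $K$, then $\I_{S_\e}(u_\e-U^K_\lambda f)\Rightarrow0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Test the resolvent equation with $\I_{S_\e}v$. By Lemma \ref{inv}(i),
\begin{equation}\label{eq}
\EE[\kappa^S_\e](u_\e,v)+\lambda\int_{S_\e}u_\e v\mu_\e=\int_{S_\e}fv\mu_\e,\qquad v\in\FF^\e.
\end{equation}
Also $\|u_\e\|_\infty\le\|f\|_\infty/\lambda$ and $\EE^\e(u_\e)+\lambda\int u_\e^2\mu_\e=\int fu_\e\mu_\e\le C$. So {\bf(H)}(iii) provides a subsequence and a function $u$.

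In all integrals over $S_\e$ we may replace $u_\e$ by $u_\e\I_{S_\e}+u\I_{S_\e^c}$, which tends to $u$ locally in measure. On a bounded set, $\int\phi_\e h_\e\to\int\phi h$ whenever $h_\e\wto h$ and the $\phi_\e$ are uniformly bounded and tend to $\phi$ in measure. This follows from the uniform integrability of $h_\e$. Therefore $\int_{S_\e\cap B_L}u_\e^2\mu_\e\to m\int_{B_L}u^2$, and so $u\in L^2$. In the same way, the part of the energy on $G_{\eta,L}=\{(x,y)\in B_L\times B_L:|x-y|>\eta\}$ converges. Hence
\begin{equation}\label{lsc}
\EE[\bar\kappa](u)\le\liminf_{\e\to0}\EE[\kappa^S_\e](u_\e)<\infty.
\end{equation}

Take $v=g_\e$ from Lemma \ref{test} in \eqref{eq}. The two single integrals converge to the corresponding terms of \eqref{limeq}, and so does the part of the double integral on $G_{\eta,L}$. The part on $\{|x-y|\le\eta\}$ vanishes as $\e\to0$ and then $\eta\to0$, by the Cauchy--Schwarz inequality and \eqref{small}. The remaining part is $O(L^{-\alpha})$ by \eqref{tail}. Letting $\eta\to0$ and $L\to\infty$ gives \eqref{limeq}.

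(ii) Now $u\in H^{\alpha/2}$, so \eqref{limeq} forces $u=U^K_\lambda f$, and the whole sequence converges. Taking $v=u_\e$ in \eqref{eq} gives
\[
\EE[\kappa_\e^S](u_\e)+\lambda\int_{S_\e}u_\e^2\mu_\e\to m\langle f,u\rangle=\EE[\bar\kappa](u)+\lambda m\int u^2.
\]
By \eqref{lsc}, $\limsup_\e\int_{S_\e}u_\e^2\mu_\e\le m\int u^2$, and so $\limsup_\e\int_{S_\e\setminus B_L}u_\e^2\mu_\e\le m\int_{B_L^c}u^2$. Lemma \ref{decay} in the appendix and \eqref{growth} give $\int_{B_L^c}u^2\mu_\e\le CL^{-d-2\alpha}$. Finally, $\int_{S_\e\cap B_L}(u_\e-u)^2\mu_\e\to0$ for each $L$. Letting $L\to\infty$ completes the proof.
\end{proof}

\section{Verification of assumption {\bf(H)}}\label{S3}

\subsection{Components and pre-compactness}
Write $\EE_B=\EE[\kappa\I_{B\times B}]$, and let $\|\cdot\|_*$ be the norm of $\FF$, defined by its integral formula for all measurable functions. For integers $r,L\ge1$ put
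\[
\Psi_{r,L}(\w,S)=\sup\Big\{\iint_{(S\cap B_r)^2}|u(x)-u(y)|\,dx\,dy-L\,\EE_{B_L}(u):\ u\in\FF,\ |u|\le1\Big\}.
\]
This number lies in $[0,2|B_r|^2]$ and is non-increasing in $L$.

\begin{lemma}\label{psi}
An invariant set $S$ of positive measure is a component if and only if $\lim_{L\to\infty}\Psi_{r,L}(\w,S)=0$ for every $r$.
\end{lemma}

\begin{proof}
Suppose that $T\subset S$ is invariant and neither $T$ nor $S\setminus T$ is null. Take $u=\chi\I_T$, with a smooth cutoff $\chi$ equal to $1$ on $B_r\cup B_L$. This gives $\Psi_{r,L}\ge|T\cap B_r|\,|(S\setminus T)\cap B_r|$, which is positive for large $r$.

Conversely, let $S$ be a component. It suffices to show that any $u_L\in\FF$ with $|u_L|\le1$ and $\EE_{B_L}(u_L)\to0$ has a subsequence converging to a constant in $L^2(S\cap B_r)$. Pass to a subsequence with $u_L\wto v$ and $u_L^2\wto v'$. Put $P(x,y)=(\kappa(x,y)\wedge1)e^{-|x-y|}$. The Cauchy--Schwarz inequality on $B_R\times B_L$ and the exponential tail of $P$ give
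\begin{equation}\label{P}
\int_{B_R}\int_{\R^d}P(x,y)|u_L(x)-u_L(y)|\,dy\,dx\to0\qquad\text{for every }R.
\end{equation}
Hence $(v(x)-v(y))\kappa(x,y)=0$ a.e. For $\chi\in\DD$ and large $L$, we have $\chi u_L\in\FF$ and
\[
\EE(\chi u_L)\le2\|\chi\|_\infty^2\EE_{B_L}(u_L)+2\EE(\chi).
\]
So $\chi v\in\FF$ by weak compactness. By Lemma \ref{inv}(ii), $v$ equals a constant $c$ on $S$. The same argument for $u_L^2$ shows that $v'$ equals a constant $c'$ on $S$.

For a.e.\ $x\in S$, the function $P(x,\cdot)$ vanishes outside $S$, so $\int P(x,y)u_L(y)\,dy\to c\int P(x,y)\,dy$. By \eqref{P}, $u_L\to c$ locally in measure on $\{x\in S:\int P(x,y)\,dy>0\}$. This set has positive measure by Lemma \ref{inv}(iii). Therefore $c'=c^2$, and $\int_{S\cap B_r}(u_L-c)^2\to0$.
\end{proof}

\begin{proposition}\label{comp}
Suppose that the number of components is a.s.\ bounded by a constant. Then, almost surely, every component $S$ has the following properties.
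\begin{itemize}
\item[(i)] The densities \eqref{dens} exist and are positive, and $\theta_S<1$ unless $S=\R^d$.
\item[(ii)] For every energy-bounded sequence $u_\e$ and every $r>0$,
\begin{equation}\label{flat}
O_{\e,r}(x):=\I_{S_\e}(x)\fint_{B(x,\e r)}\I_{S_\e}(y)|u_\e(y)-u_\e(x)|\,dy\to0\quad\text{in }L^1_{loc}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
A component need not be a stationary random set, so we enlarge the probability space. Let $\mathcal S$ be the Polish space of measurable subsets of $\R^d$ with the $L^1_{loc}$ topology, and let
\[
\mathcal G=\{(\w,S)\in\Omega\times\mathcal S:\ S\text{ is a component for }\w\}.
\]
By Lemmas \ref{inv} and \ref{psi}, $\mathcal G$ is described by the countably many conditions
\[
|S|>0,\qquad\iint_{S\times S^c}\kappa=0,\qquad\inf_{g\in\DD}\|\chi\I_S-g\|_*=0\ \ (\chi\in\DD),\qquad\inf_L\Psi_{r,L}=0\ \ (r\ge1).
\]
Since truncation decreases $\EE_{B_L}$, the supremum defining $\Psi_{r,L}$ may be restricted to $u=(-1)\vee(g\wedge1)$ with $g\in\DD$. Lebesgue densities give a jointly Borel version of $(x,S)\mapsto\I_S(x)$. So $\Psi_{r,L}$ and $\mathcal G$ are measurable, by Fubini's theorem.

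For measurable $\mathcal A\subset\mathcal G$, let $\#\mathcal A_\w$ be the cardinality of its section at $\w$. The event $\{\#\mathcal A_\w\ge k\}$ is the projection of a measurable subset of $\Omega\times\mathcal S^k$. By the measurable projection theorem it lies in the completion of $\mathscr F$. Thus $\widetilde\Pp(\mathcal A)=\Ee[\#\mathcal A_\w]$ is a finite measure on $\mathcal G$. It is preserved by the measurable action $\tilde\tau_x(\w,S)=(\tau_x\w,S-x)$. A property that holds $\widetilde\Pp$-a.e.\ holds almost surely for all components. We may assume $\widetilde\Pp\ne0$, normalize it, and apply Proposition \ref{erg}.

(i) Let $h(y)$ be one of $\I_S(y)$, $\I_{S^c}(y)$ and $\I_S(y)\mu(\tau_y\w)$, and put $F_r(\w,S)=\fint_{B_r}h$. Then $x\mapsto\fint_{B(x,\e r)}h(y/\e)\,dy$ converges weakly to the constant $\widetilde\Ee[F_r\mid\mathcal I]$. The functions $h(\cdot/\e)\le1+\mu_\e$ are locally uniformly integrable. Testing with continuous functions shows that they have the same weak limit. This limit is positive a.e.\ on $\{F_r>0\}$ for every integer $r$, which proves (i).

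(ii) We may assume $|u_\e|\le1$. The function $v(x)=u_\e(\e x)$ belongs to $\FF$ and satisfies $\EE(v)\le C\e^{\alpha-d}$. For every $x$,
\[
\iint_{(S\cap B(x,r))^2}|v(y)-v(y')|\,dy\,dy'\le\Psi_{r,L}(\tilde\tau_x(\w,S))+L\,\EE_{B(x,L)}(v).
\]
Average over $x\in B_{R/\e}$. The last term contributes $O(\e^\alpha)$ for fixed $L$. The average of the first term on the right tends to $\widetilde\Ee[\Psi_{r,L}\mid\mathcal I]$, which decreases to zero a.e.\ as $L\to\infty$. So the average of the left side tends to zero. A pair with $|y-y'|<r/2$ is counted for every $x\in B(y,r/2)$. Since $r$ and $R$ are arbitrary, \eqref{flat} follows.
\end{proof}

It remains to pass from the scale $\e r$ to a small macroscopic scale. For a ball $Z$ put
\[
D_\e(t,R)=\int_{B_R\cap S_\e}\fint_Z\I_{S_\e}(x+tz)|u_\e(x+tz)-u_\e(x)|\,dz\,dx.
\]

\begin{lemma}\label{crit}
Let $\I_{S_\e}\wto\theta>0$ and $|u_\e|\le1$. Suppose that for each $\eta\in(0,1)$ there are $\eta_\e\in[\eta/2,\eta]$ such that $\lim_{\eta\to0}\limsup_{\e\to0}D_\e(\eta_\e,R)=0$ for every $R$. Then, along a subsequence, $\I_{S_\e}(u_\e-u)\to0$ in $L^1_{loc}$ for some bounded $u$.
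\end{lemma}

\begin{proof}
Choose a subsequence with $\I_{S_\e}u_\e\wto\theta u$. By equicontinuity, uniformly in $x\in B_R$ and $t\in[\eta/2,\eta]$,
\[
\fint_Z\I_{S_\e}(x+tz)\,dz\to\theta,\qquad\fint_Z(\I_{S_\e}u_\e)(x+tz)\,dz\to\theta\fint_Zu(x+tz)\,dz.
\]
Consequently
\[
\limsup_{\e\to0}\int_{B_R\cap S_\e}|u_\e-u|\le\frac1\theta\limsup_{\e\to0}D_\e(\eta_\e,R)+\sup_{t\le\eta,\ z\in Z}\|u(\cdot+tz)-u\|_{L^1(B_R)}.
\]
The right side tends to zero with $\eta$.
\end{proof}

\subsection{The summation form}
Assume {\bf(A)} in this subsection. Put
\[
\vec\kappa(x,y)=\nu(y-x;\tau_x\w),\quad k=\Ee\nu,\quad k_n=\Ee[\nu\wedge n],\quad\zeta_n(x,y)=\vec\kappa(x,y)\wedge n-k_n(y-x).
\]
By {\bf(A2)},
\begin{equation}\label{trunc}
(\vec\kappa(x,y)-n)_+\le(\Lambda(\tau_x\w)-n/2)_++(\Lambda(\tau_y\w)-n/2)_+.
\end{equation}
Thus $k\le2\Ee\Lambda$ and $k_n\to k$ uniformly. The weak limit $\bar\nu$ of $k(\cdot/\e)$ is bounded and dilation invariant, so $K$ in Theorem \ref{TA} is a limit kernel.

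Let $\phi$ be bounded with compact support, $t\ge1$ and $y\in\R^d$. Expand the square below, and use \eqref{cov} for $|x-x'|\ge t^{-1/2}$ and the bound $n^2$ otherwise. This gives
\begin{equation}\label{var}
\Ee\Big(\int\phi(x)\zeta_n(tx,y)\,dx\Big)^2\le C_{\phi,n}\,\sigma_n(t),\qquad\sigma_n(t):=\rho_n(\sqrt t)+t^{-d/2}.
\end{equation}
By \eqref{dini}, $\sum_j\sigma_n(\beta^j)<\infty$ for every $\beta>1$.

\begin{proposition}\label{weak}
Almost surely, for every $\phi\in\DD$,
\[
\int\phi(x)\vec\kappa(x/\e,y/\e)\,dx\to\int\phi(x)\bar\nu(y-x)\,dx\qquad\text{in }L^1_{loc}(dy).
\]
\end{proposition}

\begin{proof}
Fix integers $n,R$ and put $Y(t)=\int_{B_R}|\int\phi(x)\zeta_n(tx,ty)\,dx|\,dy$. By \eqref{var}, $\sum_j\Ee Y(\beta^j)^2<\infty$. So almost surely $Y(\beta^j)\to0$ for all rational $\beta>1$. For $s\in[1,\beta]$, a change of variables and $|\zeta_n|\le n$ give
\[
Y(\beta^j/s)\le\beta^{2d}\big(Y(\beta^j)+n|B_R|\,\|\phi(s\,\cdot)-\phi\|_1\big).
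\]
Letting $j\to\infty$ and then $\beta\downarrow1$, we find $Y(t)\to0$ as $t\to\infty$. By \eqref{trunc} and Proposition \ref{erg}, the error caused by truncation has upper limit at most $C\Ee(\Lambda-n/2)_+$ in $L^1(B_R)$. This tends to zero as $n\to\infty$. Finally, $\int\phi(x)k((y-x)/\e)\,dx\to\int\phi(x)\bar\nu(y-x)\,dx$ boundedly and pointwise in $y$.
\end{proof}

\begin{proposition}\label{sumcomp}
Almost surely, $\R^d$ is the union of at most $N$ components, where $N$ is deterministic, and every component satisfies {\bf(H)}{\rm(iii)}.
\end{proposition}

\begin{proof}
\emph{Step 1: most points have many neighbours at each scale.} Let $e$ be a Lebesgue point of $\bar\nu$ with $\bar\nu(e)>0$. Put $Z=B(e,\delta)$ and $Z_j=2^jZ$. For $y\in2Z$ we have $y-Z\subset B(e,3\delta)$. So for small $\delta$,
\[
\fint_Z\bar\nu(y-z)\,dz\ge\bar\nu(e)/2\qquad\text{for all }y\in2Z.
\]
The corresponding averages of $k(2^j\cdot)$ converge uniformly in $y\in 2Z$, and $k_n\to k$ uniformly. We can therefore fix $n$, $j_*$ and $c\in(0,1)$ such that $w=(\vec\kappa\wedge n)/n$ satisfies $\Ee\fint_{Z_j}w(z,y)\,dz\ge3c$ for $j\ge j_*$ and $y\in Z_{j+1}$. Note that $0\le w\le\kappa\wedge1$. By \eqref{var} and Chebyshev's inequality,
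\begin{equation}\label{cheb}
\Pp\Big(\fint_{Z_j}w(z,y)\,dz<2c\Big)\le C\sigma_n(2^j),\qquad j\ge j_*,\ y\in Z_{j+1}.
\end{equation}

\emph{Step 2: counting components.} Apply \eqref{cheb} at $y=2^{j+1}e$, for which $Z_j=y-Z_j$. Stationarity, the Borel--Cantelli lemma and Fubini's theorem show that, almost surely, a.e.\ $y\in\R^d$ satisfies $\fint_{Z_j}w(y-z,y)\,dz\ge2c$ for all large $j$. Let $S$ be invariant with $|S|>0$. Choose such a $y\in S$ for which $w(\cdot,y)$ vanishes a.e.\ outside $S$. With $\ell=|e|+\delta+1$ we get
\[
|S\cap B_{2^j\ell}|\ge|S\cap(y-Z_j)|\ge2c|Z_j|\qquad\text{for all large }j.
\]
Hence there are at most $N=|B_\ell|/(2c|Z|)$ disjoint invariant sets of positive measure. This proves the first assertion, and Proposition \ref{comp} applies.

\emph{Step 3: iteration over scales.} Let $F_j(\w)$ be the proportion of $y\in Z_{j+1}$ with $\fint_{Z_j}w(z,y)\,dz<2c$. By \eqref{cheb}, $\sum_{j\ge j_*}\Ee F_j<\infty$. We restrict to those $\w$ for which Proposition \ref{erg} holds for all tails of the series $\sum F_j$.

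Let $S$ be a component, let $u_\e$ be energy-bounded with $|u_\e|\le1$, and put $v(x)=u_\e(\e x)$. Fix $\eta\in(0,1)$ and $j_0\ge j_*$. Define $J$ by $\eta_\e:=2^J\e\in(\eta/2,\eta]$, so that $J>j_0$ for small $\e$. Set
\[
t_j=(2^j\e)^{\alpha/4},\qquad T_j=\eta+\sum_{i=j_0}^{j-1}t_i,\qquad\text{so that }T_J\le C\eta^{\alpha/4}.
\]
For $x\in S$, let $\pi_j(x)$ be the proportion of $z\in Z_j$ with $x+z\in S$ and $|v(x+z)-v(x)|>T_j$. Put
\[
G_j(x)=\fint_{Z_{j+1}}\fint_{Z_j}w(x+z,x+y)\,(v(x+z)-v(x+y))^2\,dz\,dy.
\]
Since $w\le\kappa$ and $|y-z|\le C2^j$,
\begin{equation}\label{Gj}
\int_{\R^d}G_j\,dx\le C2^{j\alpha}\EE(v)\le C\e^{-d}t_j^4.
\end{equation}
We claim that, for a.e.\ $x\in S$,
\begin{equation}\label{step}
\pi_j(x)\le c\quad\Longrightarrow\quad\pi_{j+1}(x)\le h_j(x):=F_j(\tau_x\w)+\frac{G_j(x)}{c\,t_j^2}.
\end{equation}
Indeed, consider a point $y$ counted in $\pi_{j+1}(x)$ but not in $F_j(\tau_x\w)$. The measure $w(x+z,x+y)\,dz/|Z_j|$ on $Z_j$ has mass at least $2c$. For a.e.\ such $y$ it is carried by $\{z:x+z\in S\}$, because $S$ is invariant. The points $z$ counted in $\pi_j(x)$ have mass at most $c$. The remaining points have mass at least $c$ and satisfy $|v(x+z)-v(x+y)|>t_j$. So the inner average in $G_j(x)$ is at least $ct_j^2$ at $y$. This proves \eqref{step}.

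Put $H=\pi_{j_0}+\sum_{j=j_0}^{J-1}h_j$. Where $H\le c$, induction on \eqref{step} gives $\pi_J\le H$. Elsewhere $\pi_J\le1\le H/c$. Therefore
\[
D_\e(\eta_\e,R)\le\e^d\int_{S\cap B_{R/\e}}(T_J+2H/c)\,dx.
\]
The contribution of $\pi_{j_0}$ tends to zero, by \eqref{flat} and Markov's inequality. Proposition \ref{erg} and \eqref{Gj} bound the other terms, and give
\[
\limsup_{\e\to0}D_\e(\eta_\e,R)\le C\eta^{\alpha/4}+C\sum_{j\ge j_0}\Ee F_j,
\]
with $C$ independent of $\eta$ and $j_0$. Let $j_0\to\infty$ and apply Lemma \ref{crit}.
\end{proof}

\subsection{Lower bounds of product form}

\begin{proposition}\label{prodcomp}
Assume {\bf(L)}.
\begin{itemize}
\item[(i)] Almost surely, $E=\{x:(\nu_1+\nu_2)(\tau_x\w)>0\}$ is contained in a component $S$.
\item[(ii)] If $S$ is a.s.\ the only component, then it a.s.\ satisfies {\bf(H)}{\rm(iii)}.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a ball $Z$ whose closure lies in $\Gamma$.

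(i) Put $E_i=\{x:\nu_i(\tau_x\w)>0\}$. For all $x,y$, the set $(x+\Gamma)\cap(y+\Gamma)$ contains $tZ$ for large $t$. By Proposition \ref{erg}, it meets each $E_i$ in positive measure. Let $T$ be invariant with $|T\cap E_1|>0$. By Lemma \ref{inv}(i), $E_2\cap(x+\Gamma)\subset T$ for a.e.\ $x\in T\cap E_1$, and $E_2\cap(y+\Gamma)\subset T^c$ for a.e.\ $y\in E_1\setminus T$. It follows that $E_1\subset T$ and $|T\cap E_2|>0$. The indices can be interchanged, so every invariant set either contains $E$ or is disjoint from it. The essential intersection of the invariant sets containing $E$ is attained by a countable subfamily. It is therefore invariant, and it is a component by this dichotomy.

(ii) Choose $\delta>0$ such that $\chi_i=\I_{\{\nu_i\ge\delta\}}$ has mean $\theta_i>0$ for $i=1,2$. Then $\chi_{i,\e}\le\I_{S_\e}$. Fix an integer $r$ and put $\pi_i(x)=\fint_{B(x,\e r)}\chi_{i,\e}$. Let $u_\e$ be energy-bounded with $|u_\e|\le1$. For $x,y\in S_\e$, the triangle inequality gives
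\begin{align*}
\theta_1\theta_2|u_\e(x)-u_\e(y)|\le{}&2|\pi_1(x)-\theta_1|+2|\pi_2(y)-\theta_2|+O_{\e,r}(x)+O_{\e,r}(y)\\
&+\fint_{B(x,\e r)}\fint_{B(y,\e r)}\chi_{1,\e}(x')\chi_{2,\e}(y')|u_\e(x')-u_\e(y')|\,dy'\,dx'.
\end{align*}
Take $y=x+\eta z$ and integrate as in the definition of $D_\e(\eta,R)$. For small $\e$, the pairs in the last term satisfy $y'-x'\in\Gamma$ and $|y'-x'|\le C\eta$, and hence $\chi_{1,\e}(x')\chi_{2,\e}(y')\le\delta^{-2}\kappa_\e(x',y')$. By the Cauchy--Schwarz inequality, that term contributes at most $C(\eta^\alpha\EE^\e(u_\e))^{1/2}$. With \eqref{flat} and Proposition \ref{erg} we obtain
\[
\limsup_{\e\to0}D_\e(\eta,R)\le C\eta^{\alpha/2}+C\sum_{i=1}^2\Ee\Big|\fint_{B_r}\chi_i(\tau_x\cdot)\,dx-\theta_i\Big|,
\]
with $C$ independent of $\eta\in(0,1)$ and $r$. The sum tends to zero as $r\to\infty$, so Lemma \ref{crit} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{TA}, \ref{TB} and \ref{TC}}

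\begin{proof}[Proof of Theorem \ref{TA}]
Propositions \ref{comp} and \ref{sumcomp} give the assertions on components and densities, together with {\bf(H)}(i) and (iii). By invariance of $S$, almost everywhere,
\[
\kappa^S_\e(x,y)=\vec\kappa(x/\e,y/\e)\I_{S_\e}(y)+\vec\kappa(y/\e,x/\e)\I_{S_\e}(x).
\]
Test this with $\phi(x)\psi(y)$, where $\phi,\psi\in\DD$. Proposition \ref{weak}, \eqref{dens} and weak precompactness give $\kappa^S_\e\wto\theta_SK(x-y)$. Theorem \ref{gen}(ii), applied along an arbitrary sequence, gives the stated convergence.

If $\theta_S=m_S$ for all $S$, summing over the components proves homogenization to $K$. Conversely, suppose that the medium homogenizes to some $K'$. Since $\theta_S>0$, the resolvents of $K'$ and $(\theta_S/m_S)K$ coincide. So the ratio $\theta_S/m_S$ is the same for all components. It equals $1$ because $\sum_S\theta_S=\sum_Sm_S=1$.
\end{proof}

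\begin{proof}[Proof of Theorem \ref{TB}]
Let $S\supset E$ be the component from Proposition \ref{prodcomp}(i). Since $\kappa$ vanishes outside $E\times E$, Lemma \ref{inv}(iii) shows that there is no other component and that $U^\e_\lambda f=f/\lambda$ outside $S_\e$. Propositions \ref{comp} and \ref{prodcomp}(ii) give {\bf(H)}(i) and (iii). Testing with product functions and using \eqref{split}, we get $\nu_{1,\e}(x)\nu_{2,\e}(y)\wto\Ee\nu_1\,\Ee\nu_2$. Hence $\kappa^S_\e=\kappa_\e\wto K(x-y)$, and Theorem \ref{gen}(ii) applies.

If $S=\R^d$ almost surely, then $m_S=1$ and the medium homogenizes to $K$. This covers the case $\nu_1+\nu_2>0$ a.s. Otherwise $\theta_S<1$ with positive probability. Homogenization to a limit kernel $K'$ would then force $U_\lambda^{K'}f=f/\lambda$ for all $f$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Take $S=\R^d$ and $m=1$. Proposition \ref{prodcomp}(ii) gives {\bf(H)}(iii), so weak convergence of the kernels implies homogenization by Theorem \ref{gen}(ii).

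Conversely, assume homogenization to $K$, and let $\bar\kappa$ be a weak limit point of $\kappa_\e$. Theorem \ref{gen}(i) gives $\EE[\bar\kappa](u,g)=\EE^K(u,g)$ for $g\in C_c^1$ and $u=U_1^Kf$ with $f\in C_c$. These functions $u$ are dense in $H^{\alpha/2}$, and both forms are continuous on that space. So the identity holds for all $u,g\in C^1_c$. Taking $u$ and $g$ with disjoint supports shows that $\bar\kappa(x,y)=K(x-y)$ a.e. Weak precompactness finishes the proof.
\end{proof}

\section{Sharpness of the conditions}\label{S4}

\subsection{The moment condition}
Let $(p,q)$ be non-admissible; by symmetry assume $p\le q$. In this subsection put $n=d-1$ and $s=2-\alpha$. Then $n\ge s>0$, and one of the following holds:
\[
\text{(a)}\ \ p=1\text{ and }q\le n/s;\qquad\qquad\text{(b)}\ \ 1<p\le q<\infty\text{ and }n/p+n/q>n+s.
\]
Let $Y=[-\frac12,\frac12)^n$. For $z\in\R^n$ define
\[
\Theta(z)=\int_0^1\frac{h^2\,dh}{(h^2+|z|^2)^{(d+\alpha)/2}}.
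\]
This function is radially decreasing, and $\Theta(z)\ge c|z|^{s-n}$ for $|z|\le1$. Also $\Theta(z)\to\infty$ as $z\to0$, because $s\le n$.

\begin{lemma}\label{cell}
For every $\delta\in(0,1/4]$ there is $C_\delta\ge1$ with the following property. For every $N\ge1$ there are bounded $a,b\ge0$, supported in $B_\delta\subset\R^n$, with $\|a\|_p\le\delta$ and $\|b\|_q\le\delta$, such that
\begin{equation}\label{cellineq}
\int_Yw^2\le C_\delta D(w)+\frac1N\int_YVw^2\qquad\text{for all }w\in L^2(Y).
\end{equation}
Here, with $\kappa_0(x,y)=(1+a(x))(1+b(y))$,
\[
D(w)=\iint_{Y\times Y}\kappa_0(x,y)\frac{(w(x)-w(y))^2}{|x-y|^{n+\alpha}}\,dx\,dy,\qquad V(x)=\int_Y\kappa_0(x,y)\Theta(x-y)\,dy.
\]
\end{lemma}

\begin{proof}
Let $w_r$ and $w_Y$ be the averages of $w$ over $B_r$ and $Y$. Since $\kappa_0\ge1$, we have $\int_Y(w-w_Y)^2\le CD(w)$. So it suffices to find, for each $M\ge1$, functions $a,b$ and a radius $r$ such that
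\begin{equation}\label{two}
(w_r-w_Y)^2\le C_\delta D(w),\qquad\int_YVw^2\ge Mw_r^2,
\end{equation}
with $C_\delta$ independent of $M$.

\emph{Case (a).} Let $q'$ be conjugate to $q$. If $q>1$, then $(n-s)q'\ge n$. If $q=1$, we use that $\Theta$ is unbounded. In both cases $\Theta\notin L^{q'}(B_\delta)$. By duality there is a bounded $b\ge0$, supported in $B_\delta$, with $\|b\|_q\le\delta$ and $\Theta*b(0)>M/\delta$. By Fatou's lemma, $\Theta*b>M/\delta$ on some $B_r$ with $r<\delta$. Take $a=\delta\I_{B_r}/|B_r|$. Then $V\ge M\I_{B_r}/|B_r|$ and $\kappa_0(x,y)\ge a(x)$. Jensen's inequality gives \eqref{two}.

\emph{Case (b).} Choose $0<\beta<n/p$ and $0<\gamma<n/q$ with $\beta+\gamma>n+s$. For $r=2^{-J}r_0$ put
\[
a(x)=(|x|\vee r)^{-\beta}\I_{B_{r_0}}(x),\qquad b(x)=(|x|\vee r)^{-\gamma}\I_{B_{r_0}}(x).
\]
Fix $r_0<\delta$ so small that the norm bounds hold for all integers $J\ge1$. For $r\le t\le r_0$ we have $\kappa_0\ge t^{-\beta-\gamma}$ on $B_t\times B_t$. Hence
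\[
(w_t-w_{t/2})^2\le Ct^{\beta+\gamma+\alpha-n}D(w)\le Ct^2D(w).
\]
Also $(w_{r_0}-w_Y)^2\le Cr_0^{-n}D(w)$. Summing square roots over dyadic $t$ gives the first inequality in \eqref{two}, uniformly in $J$. On $B_r$ we have $V\ge r^{-\beta-\gamma}|B_r|\,c(2r)^{s-n}$. So $\int Vw^2\ge cr^{n+s-\beta-\gamma}w_r^2$, and the second inequality holds for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TD}{\rm(i)}]
\emph{The medium.} For $k\ge1$ put $\delta_k=4^{-k}$, and choose $0<\ell_k\le1/k$ with $C_{\delta_k}\ell_k^\alpha\le1/k$. Let $a_k,b_k$ be given by Lemma \ref{cell} with $\delta=\delta_k$ and $N=\ell_k^{-4}$, extended periodically. Choose $L_k\ge2^k$ with rationally independent reciprocals. Write $x=(x_1,x')\in\R\times\R^n$. On $\Omega=(\R^n/\mathbb Z^n)^{\mathbb N}$ with Haar measure, set
\[
(\tau_x\w)_k=\w_k+x'/L_k,\qquad\nu_1(\w)=1+\sum_ka_k(\w_k),\qquad\nu_2(\w)=1+\sum_kb_k(\w_k).
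\]
No non-trivial character is invariant, so the action is ergodic. Since $\sum\delta_k<\infty$, we have $\nu_1\in L^p$ and $\nu_2\in L^q$. The $k$th terms of $\nu_i(\tau_x\w)$ vanish on $B_R$ except with probability $C(\delta_k+R/L_k)^n$, which is summable. So $x\mapsto\nu_i(\tau_x\w)$ is a.s.\ locally bounded. Together with $\int_{B_r}\nu_i(\tau_x\w)\,dx\le Cr^d$ for $r\ge1$, this gives \eqref{dom}. Put $\e_k=\ell_k/L_k$.

\emph{An energy estimate.} Fix $k$, write $\ell=\ell_k$, and let $\kappa_0(x',y')=(1+a_k(x'))(1+b_k(y'))$. For $v\in L^2(\R^d)$ let $\hat v(\xi,x')$ be its unitary Fourier transform in $x_1$. By Plancherel's theorem, $2\EE[\kappa_0](v)=\int Q_\xi\,d\xi$, where
\[
Q_\xi=\iint\kappa_0(x',y')\int_\R\frac{|\hat v(\xi,x')-e^{i\xi h}\hat v(\xi,y')|^2}{(h^2+|x'-y'|^2)^{(d+\alpha)/2}}\,dh\,dx'\,dy'.
\]
Put $w=|\hat v(\xi,\cdot)|$. The numerator is at least $(w(x')-w(y'))^2$. The sum of its values at $h$ and $-h$ is also at least $2\sin^2(\xi h)w(x')^2$. So for $|\xi|\le1$,
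\[
Q_\xi\ge c\sum_{j\in\mathbb Z^n}\Big(D(w(j+\cdot))+\xi^2\int_YV\,w(j+\cdot)^2\Big).
\]
By \eqref{cellineq} with $N=\ell^{-4}$, it follows that $\|w\|_2^2\le CC_{\delta_k}Q_\xi$ for $\ell^2\le|\xi|\le1$. Up to a translation, $\kappa_{\e_k}(x,y)\ge\kappa_0(x'/\ell,y'/\ell)$. Scaling therefore gives
\begin{equation}\label{stiff}
\int_{\ell_k\le|\xi|\le1/\ell_k}\|\hat u(\xi,\cdot)\|_2^2\,d\xi\le CC_{\delta_k}\ell_k^\alpha\,\EE^{\e_k}(u)\le\frac Ck\,\EE^{\e_k}(u),\qquad u\in L^2(\R^d).
\end{equation}

\emph{Conclusion.} Let $u_k=U_\lambda^{\e_k}f$. Then $\EE^{\e_k}(u_k)+\lambda\|u_k\|_2^2=\langle f,u_k\rangle\le\|f\|_2^2/\lambda$. By \eqref{stiff}, $u_k\to0$ weakly in $L^2$, and so $\lambda\|u_k\|_2^2\le\langle f,u_k\rangle\to0$. The argument used only a lower bound on $\kappa$. If $p=q$, we may therefore replace both factors by $\nu_1+\nu_2$.
\end{proof}

\subsection{The mixing condition}

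\begin{proof}[Proof of Theorem \ref{TD}{\rm(ii)}]
Since $\sum_j\rho(2^{j+1})=\infty$, we can choose $0\le p_j\le\rho(2^{j+1})$ with $p_j\to0$ and $\sum_jp_j=\infty$. Let $\Pi_j$, $j\ge1$, be independent Poisson point processes on $\R^d$ with intensities $p_j/|B_{2^j}|$. Their joint law is ergodic. Put $\nu(z)=1$ for $|z|<1$, and
\[
\nu(z)=1+\I\{\Pi_j\cap B_{2^j}\ne\emptyset\}\qquad\text{for }2^{j-1}\le|z|<2^j.
\]
The covariance in \eqref{cov} vanishes unless $z_1,z_2$ lie in the same shell $j$ and $|x|<2^{j+1}$. In that case it is at most $p_j\le\rho(|x|)$ in absolute value. Also $\Ee\nu(z)\to1$ as $|z|\to\infty$, so $\bar\nu=1$.

Since $\kappa_\e\ge2$ and $\Ee\kappa_\e\to2$ boundedly off the diagonal, almost surely $\kappa_\e\to2$ in $L^1_{loc}$ along some sequence. On the other hand, the events $\{\Pi_j\cap B_{2^{j-1}}\ne\emptyset\}$ are independent and have probabilities $1-\exp(-2^{-d}p_j)$. So infinitely many of them occur. On the $j$th event, $\kappa_{2^{-j}}\ge3$ on $\{|x|<1/2,\ 1/2\le|x-y|<1\}$. Thus $\kappa_\e$ almost surely has no weak limit. By Theorem \ref{TC}, the medium does not homogenize.
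\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{inv}]
(i) The projection $\I_S$ commutes with the spectral resolution of the generator. So it preserves $\FF$, and for $0\le\chi\in C_c^1(\R^d)$,
\[
0=\EE(\I_S\chi,\I_{S^c}\chi)=-\iint_{S\times S^c}\chi(x)\chi(y)\kappa(x,y)|x-y|^{-d-\alpha}\,dx\,dy.
\]

(ii) For $u,g\in\FF$ the hypothesis gives $\|vu\|_*\le\|v\|_\infty\|u\|_*$ and $\EE(vu,g)=\EE(u,vg)$. By density, $v\FF\subset\FF$. Testing the resolvent equation with $vg$ shows that $vU_\lambda f=U_\lambda(vf)$. Hence the spectral projections $\I_{\{v>t\}}$ of multiplication by $v$ also commute with $U_\lambda$.

(iii) By (i), $\EE(U_\lambda f,\I_Sg)=0$ for $g\in\FF$. So $\lambda U_\lambda f=f$ on $S$. For any measurable $T\subset S$ we then have $U_\lambda(\I_Tf)=\I_Tf/\lambda=\I_TU_\lambda f$. Every such $T$ is thus invariant, and none is an atom.
\end{proof}

\begin{lemma}\label{decay}
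If $K$ is a limit kernel, $\lambda>0$ and $f\in C_c(\R^d)$, then $|U^K_\lambda f(x)|\le C(1+|x|)^{-d-\alpha}$ a.e.
\end{lemma}

\begin{proof}
The function $h(x)=(1+|x|^2)^{-(d+\alpha)/2}$ lies in $H^2(\R^d)$, and the generator of $\EE^K$ acts on it by
\[
\mathcal Lh(x)=\frac12\int\big(h(x+z)+h(x-z)-2h(x)\big)K(z)|z|^{-d-\alpha}\,dz.
\]
Use Taylor's formula for $|z|\le(1+|x|)/2$ and $h\in L^1$ for larger $z$. This gives $|\mathcal Lh|\le Ch$. By scaling, $h_M=h(\cdot/M)$ satisfies $|\mathcal Lh_M|\le CM^{-\alpha}h_M$. For large $M$ we get $(\lambda-\mathcal L)h_M\ge\lambda h_M/2\ge c|f|$ with some $c>0$. Since $U_\lambda^K$ preserves positivity, $c|U^K_\lambda f|\le h_M$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, \emph{Comm. Pure Appl. Math.} 74 (2021).
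\bibitem{BE} J. C. Bellido and A. Evgrafov, A simple characterization of $H$-convergence for a class of nonlocal problems, \emph{Rev. Mat. Complut.} 34 (2021).
\bibitem{BB} M. Bellieud and G. Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998).
\bibitem{BC} M. Briane and J. Casado-D\'iaz, A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian, \emph{J. Differential Equations} 260 (2016).
\bibitem{CCKW} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, Homogenization of symmetric stable-like processes in stationary ergodic media, \emph{SIAM J. Math. Anal.} 53 (2021). Statements and numbering refer to arXiv:2003.08581.
\bibitem{CCKW2} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, Homogenization of symmetric jump processes in random media, \emph{Rev. Roumaine Math. Pures Appl.} 66 (2021), 83--105.
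\bibitem{CKW} X. Chen, T. Kumagai and J. Wang, Random conductance models with stable-like jumps: quenched invariance principle, arXiv:1805.04344.
\bibitem{FH} F. Flegel and M. Heida, The fractional $p$-Laplacian emerging from homogenization of the random conductance model with degenerate ergodic weights and unbounded-range jumps, arXiv:1904.06889.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{JHMZ} X. Jin, W. Huo, L. Ma and Z. Zhang, Periodic and stochastic homogenization of general nonlocal operators with oscillating coefficients, arXiv:2604.12845.
\bibitem{KPZ} M. Kassmann, A. Piatnitski and E. Zhizhina, Homogenization of L\'evy-type operators with oscillating coefficients, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{KNW} K. Kim, S. Nowak and M. Weidner, Quantitative nonlocal homogenization without correctors, arXiv:2612.39599.
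\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{Ly} R. Lyons, Strong laws of large numbers for weakly correlated random variables, \emph{Michigan Math. J.} 35 (1988).
\end{thebibliography}
\end{document}
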